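# Checkerboard–stripe transition of spin-orbit-coupled dipolar bosons in square lattices: exact results near the magic angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-component lattice bosons with hopping $J$, Rashba spin-orbit coupling $\gamma$ and an anisotropic nearest-neighbour dipolar interaction. Numerical mean-field work places their checkerboard–stripe transition at the magic tilt angle, with emulsion states in between. We show that the transition is displaced from this angle, in a direction controlled by $\gamma/J$. For the full quantum model at unit filling and weak tunnelling, we prove that the leading displacement is proportional to $J^2-\gamma^2$. An explicit fourth-order coefficient then decides between a single first-order transition and an intermediate crystal of period four. For the supersolids, we minimize the Gutzwiller energy over all product states in the strong-interaction limit. This yields a first-order transition between a phase-twisted checkerboard and a phase-stripe supersolid, which crosses the magic angle at $\gamma/J=1+\sqrt2$. We also obtain the exact mean-field stability boundaries of both density waves.

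## I. Introduction

Synthetic spin-orbit coupling (SOC) moves the minimum of the atomic dispersion to finite momentum [1]. Dipolar atoms in optical lattices add an off-site interaction whose anisotropy is set by the tilt of the dipoles [2]. At the magic tilt angle $\theta_M$ this interaction vanishes along one lattice direction, and checkerboard and stripe orders compete.

For spinless bosons, quantum Monte Carlo with the long-range interaction found evidence of a microemulsion between the two solids [3]. Gutzwiller calculations for the nearest-neighbour model found an emulsion [4], and later a first-order transition at $\theta\approx\theta_M$ with metastable emulsions [5]. Hopping-induced transitions between solids were recently found numerically in dipolar bilayers [6]. SOC is known to produce finite-momentum superfluids [7,8], Dzyaloshinskii–Moriya superexchange [9] and magnetic supersolids [10]. The Gutzwiller functional of the ordinary Bose-Hubbard model has recently been analysed rigorously [11].

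The closest work is that of Kaloya and Suthar [12], who combined tilt and SOC. Their Gutzwiller numerics show checkerboard phases turning into stripe phases at the magic angle, through emulsion states.

Here we determine this transition analytically in their model with intraspin dipolar interactions. Theorem 1 treats the insulating phases without a mean-field approximation. Theorem 2 treats the supersolids within the Gutzwiller ansatz, without assuming a unit cell. The proof of Theorem 1 uses the local unitary transformations of Datta, Fernández, Fröhlich and Rey-Bellet [13] and quantum Pirogov–Sinai theory [13–16]. These methods are established; the effective couplings and phase diagrams are, to our knowledge, new.

Section II defines the model and Sec. III its phases. Section IV gives the mean-field stability boundaries, Sec. V the phase diagrams and Sec. VI our conclusions. The proofs are in the appendices.

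## II. Model and Methods

On an $L\times L$ torus, with $L$ a multiple of four, let $H=H_0+H_t$, where

$$
H_0=\sum_i\Big[\frac U2\sum_\sigma n_{i\sigma}(n_{i\sigma}-1)+U_{\uparrow\downarrow}n_{i\uparrow}n_{i\downarrow}-\mu n_i\Big]+\sum_{i,\sigma}n_{i\sigma}\big(Vn_{i+\hat x,\sigma}+v\,n_{i+\hat y,\sigma}\big),\tag{1}
$$

$$
H_t=-\sum_i\sum_{a=x,y}\big(b^\dagger_{i+\hat a}T_ab_i+\text{H.c.}\big),\qquad T_x=J-i\gamma\sigma_y,\quad T_y=J+i\gamma\sigma_x .\tag{2}
$$

Here $b_i$ is a two-component spinor, $U,U_{\uparrow\downarrow},V>0$ and $J,\gamma\ge0$. The tilt enters through
$$v=V(1-3\sin^2\theta),$$
which vanishes at $\theta_M\approx35.26^\circ$. This is the $\zeta=0$ model of Ref. [12]. As there, each $n_{i\sigma}$ has a finite cutoff; any $n_{\max}\ge3$ is allowed. The one-particle Hamiltonian is
$$h(\mathbf k)=-2J(\cos k_x+\cos k_y)-2\gamma(\sigma_x\sin k_y-\sigma_y\sin k_x).$$
We write
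$$t=\sqrt{J^2+\gamma^2},\qquad W=U_{\uparrow\downarrow}+2V,\qquad u=1/U,\qquad w=1/W .$$

Call a horizontal bond *regular* if its two sites hold one boson each, with opposite spins. Otherwise call it a *defect*.

At $v=0$, share each on-site energy equally between the two horizontal bonds at that site, so that $H_0+\mu L^2=\sum_bE_b$. Suppose
$$0<\mu<\min(U,W).\tag{3}$$
Then $E_b=0$ on regular bonds and $E_b\ge D$ on defects, for some $D>0$. Indeed, lowering any $n_{i\sigma}\ge2$ to $1$ lowers $E_b$ by at least $(U-\mu)/2$. The remaining defects are $(0,0)$, $(0,\sigma)$, $(\sigma,\sigma)$, $(0,\uparrow\downarrow)$, $(\sigma,\uparrow\downarrow)$ and $(\uparrow\downarrow,\uparrow\downarrow)$. They cost $\mu$, $\mu/2$, $V$, $U_{\uparrow\downarrow}/2$, $(W-\mu)/2$ and $W-\mu$, respectively.

## III. Characterization of Quantum Phases

In a defect-free configuration, site $(p,q)$ has spin $(-1)^ps_q$, with an arbitrary sign $s_q$ for each row. Put $\eta_q=s_qs_{q+1}$. Table I lists the phases that occur below. Following Ref. [12], a condensate is phase-twisted (PT) if its momenta lie on the zone diagonals, and phase-stripe (PS) if they lie on an axis.

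**Table I.** Classification of phases.

| Phase | Row pattern $s_q$ | Bragg peak of $n_\uparrow-n_\downarrow$ | Condensate |
|---|---|---|---|
| Checkerboard density wave (CBDW) | $+-+-$ | $(\pi,\pi)$ | none |
| Stripe density wave (SDW) | $++++$ | $(\pi,0)$ | none |
| Zigzag density wave (ZDW) | $++--$ | $(\pi,\pm\pi/2)$ | none |
| Checkerboard supersolid (PT-DCSS) | $+-+-$ | $(\pi,\pi)$ | diagonal |
| Stripe supersolid (PS-SSS) | $++++$ | $(\pi,0)$ | on an axis |

An emulsion has peaks at both $(\pi,\pi)$ and $(\pi,0)$.

A defect-free Fock state has mean energy per site $-\mu+v(1+\bar\eta)/2$, where $\bar\eta$ is the average of $\eta_q$. This does not depend on $J$ or $\gamma$. Such states are therefore all degenerate at $\theta_M$ in Gutzwiller theory, and quantum fluctuations are needed to choose between them.

## IV. Mean-field stability theory

Consider a checkerboard or stripe Fock state whose two sublattices are related by a spin flip. The tilt and filling are arbitrary, provided every single-site excitation energy is positive. Let $\Delta^\pm_\sigma$ be the cost of adding or removing a spin-$\sigma$ boson on one sublattice, and define

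$$
\chi_\sigma=\frac{n_\sigma+1}{\Delta_\sigma^+}+\frac{n_\sigma}{\Delta_\sigma^-},\qquad m_0=\frac{\chi_\uparrow^{-1}+\chi_\downarrow^{-1}}2,\qquad m_1=\frac{|\chi_\uparrow^{-1}-\chi_\downarrow^{-1}|}2 .
$$

The second term of $\chi_\sigma$ is absent if $n_\sigma=0$. We use the momentum-resolved stability analysis familiar from Mott insulators with SOC [7,8] and spinless density waves [17].

**Proposition.** *Let $J,\gamma>0$. The Hessian of the Gutzwiller energy at the checkerboard state is positive definite if and only if*

$$
m_0>\begin{cases}\sqrt{(16J^2+m_1^2)\,[1+\gamma^2/(2J^2)]},&\gamma m_1\le4\sqrt2J^2,\\[2pt] m_1+2\sqrt2\,\gamma,&\gamma m_1\ge4\sqrt2J^2.\end{cases}\tag{4}
$$

*Modulo $(\pi,\pi)$, the soft modes have momenta $(\pm k_0,\pm k_0)$, where*
$$\sin^2k_0=\min\Big\{1,\ \frac{\gamma^2}{2J^2+\gamma^2}\Big(1+\frac{m_1^2}{16J^2}\Big)\Big\}.\tag{5}$$

*For the stripe state the condition is*
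$$
m_0>\max_{\mathbf k}\Big\{2J\cos k_y+\Big[a^2+b^2+c^2+m_1^2+2\sqrt{a^2b^2+b^2c^2+c^2m_1^2}\Big]^{1/2}\Big\},\tag{6}
$$
*with $a=2\gamma\sin k_y$, $b=2J\cos k_x$ and $c=2\gamma\sin k_x$. If $m_1\ge2J^2/\gamma+2\gamma^2/J$, the maximum equals $m_1+2(J+\gamma)$ and is attained at $(\pm\pi/2,0)$.*

The proof is in Appendix A. Equality in Eq. (4) or (6) gives the mean-field phase boundary wherever the transition is continuous. In the second regime of Eq. (4), the condensate momentum locks at $k_0=\pi/2$ and the threshold is independent of $J$.

These results replace Eqs. (12) and (15) of Ref. [12], which do not optimize over the condensate momentum. For example, as $J\to0$ their Eq. (12) gives $2\gamma\chi_\sigma=1$, whereas the threshold is $2\sqrt2\,\gamma\max_\sigma\chi_\sigma=1$.

## V. Ground State Phase Diagrams

### A. Density waves of the quantum model

Virtual hopping couples the rows. Appendix B shows that, close to the transition and up to a constant, the energy per site is the row average of
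$$K_1\eta_q+K_2\,\eta_q\eta_{q+1},\tag{7}$$
with $K_1\simeq v/2-(2u-w)(J^2-\gamma^2)$ and
$$K_2=F\,(J^2-\gamma^2)^2+G\,J^2\gamma^2 .\tag{8}$$
The coefficients are

$$
\begin{aligned}
F={}&-3u^3-2u^2w+uw^2+w^3+(u+w)^2\Big[\frac1{U+2W-2V}+\frac1{U+2V}\Big]\\
&-2w^2\Big[\frac1{U+2W}+\frac1{W+2V}\Big]+F_1,\\
F_1={}&2(u+w)^2\Big[\frac1{U+W+V}+\frac1{U+W-V}-\frac2{U+W}\Big]-4w^2\Big[\frac1{2W-V}-\frac1{2W}\Big],\\
G={}&\frac{4u^2}V+24u^2w-8uw^2-4w^3+\frac{4(u+w)^2}{U+2W-2V}.
\end{aligned}\tag{9}
$$

Equation (7) is an axial next-nearest-neighbour Ising model [18]. Quantum fluctuations are known to select periodic phases in such models [19].

We say that the system is *in phase P with accuracy $\epsilon$* if its Gibbs state converges, as $L\to\infty$, to the equal mixture of pure states, one for each translate of the pattern P. Each pure state must have the periodicity of its pattern, and each site must agree with the pattern with probability at least $1-\epsilon$.

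**Theorem 1.** *Fix the interactions, the cutoff, a chemical potential obeying Eq. (3), a ratio $\gamma/J$ with $K_2\neq0$, and $\epsilon\in(0,1)$. There are $v_0,t_0,C>0$ such that for each $0<t<t_0$ there is a number*
$$v_*=2\Big(\frac2U-\frac1{U_{\uparrow\downarrow}+2V}\Big)(J^2-\gamma^2)+O(t^4)\tag{10}$$
*for which the following holds with accuracy $\epsilon$, for $|v|\le v_0$ and all inverse temperatures $\beta\ge C/t^4$.*

*(a) If $K_2<0$, there is a single transition point $v_c$, and $|v_c-v_*|\le\epsilon|K_2|$. The system is in the SDW phase for $v<v_c$ and in the CBDW phase for $v>v_c$. The two coexist at $v_c$, where the $v$-derivative of the free energy per site jumps by at least $1-\epsilon$.*

*(b) If $K_2>0$, the system is in*

- *the SDW phase for $v-v_*\le-4(1+\epsilon)K_2$;*
- *the ZDW phase for $|v-v_*|\le4(1-\epsilon)K_2$;*
- *the CBDW phase for $v-v_*\ge4(1+\epsilon)K_2$.*

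The proof is in Appendix C. The bounds are uniform in $\beta$, so they also hold for the ground states obtained as $\beta\to\infty$. Their periodicities forbid these pure states from having Bragg peaks at both $(\pi,\pi)$ and $(\pi,0)$. There is thus no emulsion phase in the range covered by the theorem.

For $U_{\uparrow\downarrow}=U/2$, the value used in Ref. [12], Eq. (10) becomes
$$1-3\sin^2\theta_*=\frac{16\,(J^2-\gamma^2)}{U(U+4V)}+O(t^4).\tag{11}$$
Stripes survive below the magic angle if $\gamma<J$, and the checkerboard survives above it if $\gamma>J$.

Both cases of the theorem occur. If $W\ge U/2$, then $24u^2w-8uw^2-4w^3\ge-8u^2w$, while $4u^2/V>8u^2w$. Hence $G>0$, and the zigzag phase appears whenever $\gamma$ is close enough to $J$. For $U_{\uparrow\downarrow}=V=U/2$,
$$U^3K_2=\tfrac{620}{27}J^2\gamma^2-\tfrac{161}{90}(J^2-\gamma^2)^2 .$$
Here the transition is direct without SOC, and SOC opens the zigzag phase for $0.26\lesssim\gamma/J\lesssim3.84$.

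### B. Finite-momentum supersolids

We now let $\mu$ be comparable to the tunnelling, so that holes can condense. Define
$$\Lambda_S=2(J+\gamma),\qquad\Lambda_C=2\sqrt2\,\gamma,\qquad\Lambda_0=2\sqrt{J^2+2\gamma^2},$$
$$e(\Lambda,v)=\min_{0\le n\le1}\big[-\mu n-\Lambda n(1-n)+vn^2\big].\tag{12}$$
Let $e_S=e(\Lambda_S,v)$ and $e_C=e(\Lambda_C,0)$, with minimizing densities $n_S$ and $n_C$.

**Theorem 2.** *Fix $J,\gamma>0$, $\mu>\Lambda_0/3$ and $v$, and let $U,U_{\uparrow\downarrow},V\to\infty$. The minimum energy per site over all Gutzwiller states converges to $\min(e_S,e_C)$, uniformly in $L$. The equation $e_S=e_C$ has a unique solution $v=v_G$, and the minimizers of the limiting problem are as follows.*

*(a) For $v<v_G$ they have stripe order and uniform density $n_S$. If $n_S<1$, they are PS supersolids with momenta $(\pm\pi/2,0)$.*

*(b) For $v>v_G$ they have checkerboard order and uniform density $n_C$. If $n_C<1$, they are PT supersolids with momenta among $(\pm\pi/2,\pm\pi/2)$.*

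*In a minimizer at finite interactions, the fraction of plaquettes outside any fixed neighbourhood of these states tends to zero.*

The proof is in Appendix D. The limiting transition is first order, since the slope of the energy in $v$ jumps from $n_S^2$ to zero. When both phases are supersolid at the transition,
$$e_S=-\frac{(\mu+\Lambda_S)^2}{4(\Lambda_S+v)},\qquad e_C=-\frac{(\mu+\Lambda_C)^2}{4\Lambda_C},$$
and therefore
$$v_G=\frac{(\Lambda_S-\Lambda_C)(\Lambda_S\Lambda_C-\mu^2)}{(\mu+\Lambda_C)^2}.\tag{13}$$

This displacement is linear in the tunnelling scale. Whenever $\mu<\max(\Lambda_S,\Lambda_C)$, $v_G$ has the sign of $\Lambda_S-\Lambda_C$, because $e(\Lambda,0)$ is constant for $\Lambda\le\mu$ and strictly decreasing beyond. The transition then lies below $\theta_M$ for $\gamma<(1+\sqrt2)J$ and above it for $\gamma>(1+\sqrt2)J$.

For example, $\gamma=\mu=10J$ gives $v_G\approx-2.24J$. Extrapolating to $J=0.01U$ and $V=0.5U$ puts the transition near $36.2^\circ$. This offers an explanation for the PT-DCSS phase that Ref. [12] finds at strong SOC and $\theta=35.5^\circ$, above the magic angle.

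## VI. Conclusions

Tunnelling displaces the checkerboard–stripe transition from the magic angle, and SOC can reverse the displacement. In the quantum model at weak tunnelling, the sign of $K_2$ decides whether the two density waves meet at a first-order transition or are separated by a zigzag crystal. In strong-coupling Gutzwiller theory, the density order and the condensate momentum change together at a first-order transition.

These results have definite limits. Theorem 1 gives no numerical value for $t_0$, and it leaves open the case $K_2=0$ and the two narrow edges of the zigzag region. Theorem 2 concerns the Gutzwiller functional and does not prove supersolidity in the quantum model. Interspin off-site interactions and the long-range dipolar tail are not included; the tail would add its own couplings between rows.

## Appendix A: DW–SS stability boundaries

Expand each site state about its Fock state, with small amplitudes $z_e$ on the other Fock states. To second order, $H_0$ contributes $\sum_e\Delta_e|z_e|^2$. To first order,
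$$\phi_\sigma=\langle b_\sigma\rangle=\sqrt{n_\sigma+1}\,z_{\sigma+}+\sqrt{n_\sigma}\,z^*_{\sigma-}.$$
Minimizing at fixed $\phi$ gives $\sum_\sigma|\phi_\sigma|^2/\chi_\sigma$. The Hessian is therefore positive definite exactly when
$$m_0+m_1\sigma_ze^{i\mathbf Q\cdot\mathbf r}+h>0,$$
where $\mathbf Q$ is the ordering vector. The sign of $m_1$ can be absorbed by a translation. Let $\rho_a$ be Pauli matrices acting on the pair $(\mathbf k,\mathbf k+\mathbf Q)$.

**Checkerboard.** Write $h(\mathbf k)=h_0+\mathbf h\cdot\boldsymbol\sigma$. The matrix is $m_0+h_0\rho_z+\rho_z\,\mathbf h\cdot\boldsymbol\sigma+m_1\rho_x\sigma_z$. Its third term commutes with the second and fourth, which anticommute with each other. The lowest eigenvalue is thus
$$m_0-|\mathbf h|-\sqrt{h_0^2+m_1^2}.$$

Put $2z^2=\sin^2k_x+\sin^2k_y$. Then $|\mathbf h|=2\sqrt2\gamma z$ and $h_0^2\le16J^2(1-z^2)$, with equality exactly when $\cos k_x=\cos k_y$. Maximizing the concave function $2\sqrt2\gamma z+\sqrt{16J^2(1-z^2)+m_1^2}$ on $[0,1]$ gives Eqs. (4) and (5).

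**Stripe.** The matrix is $m_0-2J\cos k_y+N$, where
$$N=-a\sigma_x-b\rho_z+c\rho_z\sigma_y+m_1\rho_x\sigma_z .$$
The spectrum of $N$ is symmetric, because $N$ anticommutes with $\rho_x\sigma_y$. Also
$$N^2=a^2+b^2+c^2+m_1^2+2ab\,\rho_z\sigma_x-2bc\,\sigma_y-2cm_1\,\rho_y\sigma_x .$$
The last three matrices anticommute pairwise, which gives Eq. (6).

For the final claim, split $m_1=m'+m''$ with $\gamma m'\ge2J^2$ and $Jm''\ge2\gamma^2$. The triangle inequality gives
$$\|N\|\le|c|+\sqrt{b^2+m'^2}+\sqrt{a^2+m''^2}\le m_1+\gamma(2|\sin k_x|+\cos^2k_x)+J\sin^2k_y .$$
Hence $2J\cos k_y+\|N\|\le m_1+2(J+\gamma)$, with equality at $(\pm\pi/2,0)$. ∎

## Appendix B: Couplings between rows

We compute the Rayleigh–Schrödinger energy of a defect-free configuration, starting at $v=0$.

On each site let $A^\dagger$ create the spin initially present and $\bar A^\dagger$ the opposite spin. Denote their occupations by $(m,n)$. Hopping conserves particle number, so we drop $\mu$. With its horizontal neighbours undisturbed, a site has energy
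$$\tfrac U2[m(m-1)+n(n-1)]+U_{\uparrow\downarrow}mn+2Vn.$$

Up to a phase, an upward hop has matrix $a+ic\sigma_x$ in this basis, and a downward hop has $a-ic\sigma_x$. Here $(a,c)=(J,\gamma)$ for $\eta=1$ and $(a,c)=(\gamma,-J)$ for $\eta=-1$. With $d=J^2-\gamma^2$ and $g=J\gamma$,
$$a^2=\tfrac12(t^2+\eta d),\qquad c^2=\tfrac12(t^2-\eta d),\qquad ac=\eta g .\tag{B1}$$

### 1. Second order

A vertical hop creates $(2,0)$ with squared amplitude $2a^2$ and energy $U$, or $(1,1)$ with squared amplitude $c^2$ and energy $W$. Counting both directions, a bond lowers the energy by $\mathcal E$ and contributes $\mathcal P$ to the squared norm of the first-order wave function, where
$$\mathcal E=2(2a^2u+c^2w),\qquad\mathcal P=2(2a^2u^2+c^2w^2).$$
Horizontal hops do not depend on $\eta$ at this order. Including $v(1+\eta)/2$, the coefficient of $\eta$ is
$$K_1=v/2-d(2u-w)+O(t^2|v|+t^4).\tag{B2}$$

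### 2. Fourth order

With $\mathcal G$ the reduced resolvent of $H_0$, the fourth-order energy is
$$-\sum_{n\ne0}\frac{|\langle n|H_t\mathcal GH_t|0\rangle|^2}{E_n}+\langle0|H_t\mathcal GH_t|0\rangle\,\langle0|H_t\mathcal G^2H_t|0\rangle .$$
Unlinked processes cancel. Since $H_0$ does not couple rows at $v=0$, a linked process involves at most three consecutive rows. Those involving at most two rows change only $K_1$ and the constant.

A three-row process uses two vertical bonds, each twice. Their variables are $\eta_1$ and $\eta_2$, and they lie in the same column or in adjacent columns.

**Same column.** Label the sites $1,2,3$. After the hop $1\to2$ and division by the energy, site 2 is in the state $(ua_1A^\dagger+iwc_1\bar A^\dagger)A^\dagger|0\rangle$. Applying a second hop and summing over all paths gives Table II. It lists every intermediate state whose amplitude involves both bonds.

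**Table II.** Amplitudes $\langle n|H_t\mathcal GH_t|0\rangle$, up to phases. Entries 4–7 also occur with sites 1 and 3, and the two bond indices, exchanged.

| Entry | State of sites $1;2;3$ | Amplitude | $E_n$ |
|---|---|---|---|
| 1 | $0;(3,0);0$ | $2\sqrt6\,ua_1a_2$ | $3U$ |
| 2 | $0;(2,1);0$ | $\sqrt2(u+w)(c_1a_2-a_1c_2)$ | $U+2W-2V$ |
| 3 | $0;(1,2);0$ | $2\sqrt2\,wc_1c_2$ | $U+2W$ |
| 4 | $0;(1,0);(2,0)$ | $\sqrt2(3ua_1a_2-wc_1c_2)$ | $U$ |
| 5 | $0;(1,0);(1,1)$ | $(2u+w)a_1c_2+wc_1a_2$ | $W$ |
| 6 | $0;(0,1);(2,0)$ | $\sqrt2(u+w)c_1a_2$ | $U+2V$ |
| 7 | $0;(0,1);(1,1)$ | $2wc_1c_2$ | $W+2V$ |
| 8 | $(1,0);(0,1);(1,0)$ | $2u(a_1c_1-a_2c_2)$ | $2V$ |

By Eq. (B1), the coefficient of $\eta_1\eta_2$ is $d^2/4$ in $a_1^2a_2^2$ and $c_1^2c_2^2$. It is $-d^2/4$ in $a_1^2c_2^2$ and $c_1^2a_2^2$, and $g^2$ in $a_1c_1a_2c_2$. The contributions to the coefficient of $\eta_1\eta_2$ in the energy are therefore

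$$
\begin{aligned}
\text{1–3:}\quad&d^2\Big[-2u^3+\frac{(u+w)^2}{U+2W-2V}-\frac{2w^2}{U+2W}\Big]+\frac{4g^2(u+w)^2}{U+2W-2V},\\
\text{4–7, twice:}\quad&d^2\Big[-9u^3+2u^2w+uw^2+w^3+\frac{(u+w)^2}{U+2V}-\frac{2w^2}{W+2V}\Big]\\
&+g^2(24u^2w-8uw^2-4w^3),\\
\text{8:}\quad&4g^2u^2/V,\\
\mathcal E_1\mathcal P_2+\mathcal E_2\mathcal P_1:\quad&2d^2(2u-w)(2u^2-w^2).
\end{aligned}\tag{B3}
$$

As a check, take $\gamma=0$ and $\eta_1=\eta_2=1$. The three-site energy is $(-8-36+32)J^4/U^3$. Adding the two-site term $16J^4/U^3$ gives $4J^4/U^3$, the known coefficient for the Bose-Hubbard chain.

**Adjacent columns.** Let excitations on the two disjoint bonds have squared amplitudes $\lambda_1,\lambda_2$, energies $\Delta_1,\Delta_2$ and mutual interaction $I$. Their linked contribution is
$$-\lambda_1\lambda_2\Big(\frac1{\Delta_1}+\frac1{\Delta_2}\Big)^2\Big[\frac1{\Delta_1+\Delta_2+I}-\frac1{\Delta_1+\Delta_2}\Big].$$

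The two sites in the middle row have opposite spins. Thus $I\ne0$ only if one gains a boson of type $\bar A$ while the other gains ($I=V$) or loses ($I=-V$) a boson of type $A$. Summing these cases gives
$$
-2c_1^2a_2^2(u+w)^2\Big[\frac1{U+W+V}+\frac1{U+W-V}-\frac2{U+W}\Big]-4c_1^2c_2^2w^2\Big[\frac1{2W-V}-\frac1{2W}\Big]+(1\leftrightarrow2).
$$
There are two such clusters per site, so the coefficient of $\eta_1\eta_2$ is $d^2F_1$.

### 3. Order $vt^2$

By the Hellmann–Feynman theorem, this term is $v$ times the second-order change of $\sum_{i,\sigma}\langle n_{i\sigma}n_{i+\hat y,\sigma}\rangle$. Hops on bond 1 change the mean occupations of site 2 by $\delta n=-\delta m=c_1^2w^2$. The interaction on bond 2 then changes by $-v\eta_2c_1^2w^2$.

Together with its mirror image, this contributes $vdw^2$ to the coefficient of $\eta_1\eta_2$. No other process of this order involves three rows. At $v=2d(2u-w)$ the contribution is $2d^2w^2(2u-w)$. Adding it to Eq. (B3) and $d^2F_1$ gives Eqs. (8) and (9).

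## Appendix C: CBDW–SDW and zigzag phase boundaries

### 1. Local unitary transformation

We follow Ref. [13]. For a Hermitian term $Y_X$ supported on a finite connected set $X$, let $P$ project onto configurations in which every horizontal bond touching $X$ is regular. Put $Q=1-P$ and define
$$\langle n'|\mathcal S_X|n\rangle=\frac{\langle n'|(PY_XQ+QY_XP)|n\rangle}{H_0(n')-H_0(n)}.$$

For $X$ of bounded size and small $v_0$, the denominators that occur have modulus at least $D/2$. They depend only on a neighbourhood of $X$. So $\mathcal S_X$ is local, anti-Hermitian and analytic in $v$, and
$$[\mathcal S_X,H_0]=-(PY_XQ+QY_XP).$$
Conjugating with $\exp\sum_X\mathcal S_X$ removes these parts at a given order in $t$ and otherwise changes only higher orders. We do this at orders one to five.

The remaining part $PY_XP$ is diagonal. Indeed, two configurations in the range of $P$ that agree outside $X$ coincide, since one spin determines a regular row segment. It vanishes at odd orders, because $b_{p,q}\to(-1)^{p+q}b_{p,q}$ reverses $H_t$. The transformed Hamiltonian is
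$$H'=H_0+H_{\rm d}+\sum_XZ_X+\sum_XR_X,$$
where the terms have the following properties.

- $H_{\rm d}$ is diagonal and of finite range, with terms of order $t^2$ and $t^4$.
- The $Z_X$ are the parts $QY_XQ$, with supports enlarged to include the projectors. They have finite range and norm $O(t)$, and they annihilate configurations with no defect in $X$.
- The $R_X$ collect orders $n\ge6$. Order $n$ lives on connected sets of $O(n)$ sites and has norm at most $(\text{const}\cdot t)^n$ per site. This holds because a $k$-fold commutator has at most $\text{const}^k\,k!$ terms, and the exponential series supplies $1/k!$.

The same bounds hold for the $v$-derivatives. Through order $t^5$, each defect-free configuration is an eigenvector of $H'$. Its eigenvalue is therefore the perturbative energy of Appendix B.

### 2. Peierls condition

On arbitrary configurations, put $S_j=1$ if $n_{j\uparrow}>n_{j\downarrow}$ and $S_j=-1$ otherwise. Put $\eta_j=S_jS_{j+\hat y}$.

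Write $H_{\rm d}$ plus the $v$-term of $H_0$ as a sum of translates of one local function. Average this function with its translate by $\hat x$. The result has norm $O(|v|+t^2)$ and depends on a fixed box $B_i$ centred at $i$, of side at least nine.

On a defect-free box, translation by $\hat x$ reverses all spins. The averaged function is then a polynomial in the $\eta_j$ of the central column. On a general box it equals that polynomial plus a term $r_i=O(|v|+t^2)$, which vanishes unless $B_i$ contains a defect. After summing over $i$, we merge monomials that are vertical translates of each other.

Appendix B fixes the merged coefficients. The linear one is $K_1$. By Eq. (B2) and analyticity, it has a zero $v_*$ obeying Eq. (10), and
$$K_1=(v-v_*)\big[\tfrac12+O(t^2)\big].\tag{C1}$$
The coefficient of $\eta_{j-\hat y}\eta_j$ is $K_2+O(t^2|v-v_*|+t^6)$. All other nonconstant coefficients are $O(t^2v^2+t^4|v|)$, which is within the same error. We move these errors into $R$.

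Up to a constant, the polynomial is now
$$\varphi_j=\tfrac12K_1(\eta_{j-\hat y}+\eta_j)+K_2\,\eta_{j-\hat y}\eta_j .$$
It equals $K_2+K_1$ on a stripe triple of sites, $K_2-K_1$ on a checkerboard triple and $-K_2$ on a zigzag triple.

Choose a set $\mathcal D$ of reference configurations as follows. If $K_2<0$, take the two stripes and the two checkerboards. If $K_2>0$, take the translates of the pattern with the lowest $\varphi_j$; this is the zigzag exactly when $|K_1|<2K_2$.

In either case, a defect-free box that matches no element of $\mathcal D$ contains a triple whose $\varphi_j$ exceeds the minimum by at least $\big||K_1|-2K_2\big|$. Define
$$\Phi_i=\tfrac12E_{(i,i+\hat x)}+\tfrac12\,\underset{b\subset B_i}{\rm avg}\,E_b+\underset{\text{triples in }B_i}{\rm avg}\,\varphi_j+r_i .$$
Then $H'=\sum_i\Phi_i+\sum_X(Z_X+R_X)$ up to a constant.

Let $e_\omega$ be the value of $\Phi_i$ on $\omega\in\mathcal D$, and let $e_0=\min_\omega e_\omega$. For small $v_0$ and $t$, the defect energy dominates $r_i$, so that

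$$
\begin{aligned}
\Phi_i&\ge e_0+\kappa&&\text{if $B_i$ matches no element of }\mathcal D,\\
\Phi_i&\ge e_0+\kappa+D/2&&\text{if $(i,i+\hat x)$ is a defect}.
\end{aligned}\tag{C2}
$$

Here $\kappa$ is a small fixed multiple of $\big||K_1|-2K_2\big|$. We work on intervals of $v$ where this quantity varies by at most a factor of two, and hold $\kappa$ constant on each. In all the regions of Theorem 1,
$$\kappa\ge\text{const}\cdot(t^4+|v-v_*|).$$
Hence the terms of $R$ are $O(t^2\kappa)$.

### 3. Contour estimate

The terms $Z_X$ need not be small compared with $\kappa$, but they act only near defects. This is the two-scale situation of Ref. [13]. We derive the required estimate directly.

Let $\nu=(n_{\max}+1)^2$, fix a large $M\ge\ln\nu$, and define
$$\|O\|_M=\sum_{X\ni0}\big(\|O_X\|+\kappa\|\partial_vO_X\|\big)e^{2M|B||X|}.$$
For small $t$ we have $\|Z\|_M\le D/2$ and $\|R\|_M\le\kappa/M$.

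Expand ${\rm Tr}\,e^{-\beta H'}$ in a Duhamel series in $Z$ and $R$. For $\beta\kappa\ge M$, divide imaginary time into slices of length $\tau$, with $M\le\kappa\tau\le2M$. A cell is a site $i$ in one slice. Call it *excited* if a vertex meets $B_i$ during the slice, or if the configuration in $B_i$ matches no element of $\mathcal D$.

An unexcited cell has a label $\omega\in\mathcal D$ and weight $e^{-\tau e_\omega}$. Adjacent unexcited cells have the same label. A contour $\Gamma$ is a connected component of excited cells, with its boundary labels. Summing over the histories inside each contour gives weights $\rho(\Gamma)$ that factorize.

By Eq. (C2), an excited cell with no vertex in its box gains a factor $e^{-M}$ relative to $e^{-\tau e_0}$. A vertex with support $X$ accounts for at most $|B||X|$ cells. Thus
$$|\rho(\Gamma)|\le e^{-(\tau e_0+M)|\Gamma|}\sum_{\text{histories}}e^{-\frac D2\int N_{\rm def}}\prod_{\text{vertices}}|\text{matrix element}|\,e^{M|B||X|},$$
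where $N_{\rm def}$ counts the defects in $\Gamma$ at a given time.

Regard the vertex factors as the rates of a Markov jump process. A vertex has at most $\nu^{|X|}$ outcomes. The total rate in a slice containing $\ell$ cells of $\Gamma$ is therefore at most $\frac D2N_{\rm def}+\kappa\ell/M$.

For a fixed initial configuration, the histories in a slice, weighted by their rates and by $\exp(-\int\text{total rate})$, sum to at most one. There are at most $\nu^\ell$ initial configurations in that slice. Consequently
$$|\rho(\Gamma)|\le e^{-(\tau e_0+M')|\Gamma|},\qquad|\partial_v\rho(\Gamma)|\le\text{const}\cdot\tau|\Gamma|\,e^{-(\tau e_0+M')|\Gamma|},\tag{C3}$$
with $M'=M-\ln\nu-2$.

For the second bound, differentiating the exponential gives a factor $O(\tau|\Gamma|)$. Differentiating the vertices gives at most $\kappa^{-1}\le\tau$ times the same estimate, since $\|\cdot\|_M$ includes the derivatives. Inserting a local observable adds one vertex at time zero and changes the bound by a constant.

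### 4. Conclusion of the proof

We use the Pirogov–Sinai theorem for contours with complex weights [16], in its space-time form [15]. Given Eq. (C3), for any $\delta>0$ and sufficiently large $M'$ it states the following, uniformly in $\beta$.

1. There are $C^1$ functions $f_\omega(v)$ with $|f_\omega-e_\omega|\le\delta/\tau$ and $|\partial_v(f_\omega-e_\omega)|\le\delta$. The free energy per site is $\min_\omega f_\omega$.
2. Each minimizing $\omega$ defines a pure state with the periodicity of $\omega$. Each site agrees with $\omega$ with probability at least $1-\delta$.
3. The Gibbs state on the torus converges to the equal mixture of these states.

Translates of one pattern have the same $f_\omega$. For $K_2>0$, all elements of $\mathcal D$ are translates of each other, so all are stable. Equation (C1) converts $|K_1|=2K_2$ into $|v-v_*|=4K_2[1+O(t^2)]$. This gives part (b).

For $K_2<0$, we have $f_{\rm SDW}-f_{\rm CBDW}=2K_1+O(\delta\kappa)$. This has the sign of $K_1$ unless $|K_1|=O(\delta|K_2|)$. On the interval $|K_1|\le|K_2|$ its derivative is $1+O(\delta+t^2)$, so it has exactly one zero. This gives part (a).

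Finally, the unitary transformation is quasi-local, commutes with translations and changes each single-site observable by $O(t)$ in norm. The conclusions therefore pass from $H'$ to $H$. ∎

## Appendix D: PT-DCSS–PS-SSS phase boundary

Write the Gutzwiller energy as $\sum_\square E_\square$, giving each plaquette a quarter of its site terms and half of its bond terms.

The terms proportional to $U$, $U_{\uparrow\downarrow}$ and $V$ are nonnegative, and the limiting problem requires them to vanish. Each site then holds at most one boson, so $|\phi_i|^2=n_i(1-n_i)$, where $n_i$ is its mean density. Two horizontal neighbours with nonzero densities must carry pure and opposite $z$-spins. There are three kinds of plaquette.

**Checkerboard plaquettes.** All four densities are nonzero and vertical neighbours have opposite spins. Only spin-flip hopping contributes, and its product around the plaquette is $-\gamma^4$. This is the $\pi$ flux of the fully frustrated XY model [20].

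A four-site ring with this flux has eigenvalues $\pm\sqrt2\gamma$. Therefore
$$E_\square\ge\tfrac14\sum_i\big[-\mu n_i-\Lambda_Cn_i(1-n_i)\big]\ge e_C .$$
Equality requires $n_i=n_C$ on all four sites.

**Stripe plaquettes.** All four densities are nonzero and vertical neighbours have equal spins. The hopping has modulus $\gamma$ horizontally and $J$ vertically. Use $2|\phi_i||\phi_j|\le|\phi_i|^2+|\phi_j|^2$, and write the densities on each vertical bond as $n\pm\xi$. Then
$$E_\square\ge\tfrac12\sum_{\text{vertical bonds}}\big[-\mu n-\Lambda_Sn(1-n)+vn^2+(\Lambda_S-v)\xi^2\big].$$
For $v<\Lambda_S$ this is at least $e_S$, with equality only at uniform density $n_S$.

For $v\ge\Lambda_S$, monotonicity in $v$ gives $E_\square\ge e(\Lambda_S,\Lambda_S)$. Moreover,
$$e(\Lambda_S,\Lambda_S)+\mu=\min_n\big[\Lambda_Sn(2n-1)+\mu(1-n)\big]>0 .\tag{D1}$$
Positivity is clear for $n\ge\frac12$. For $n<\frac12$ the bracket exceeds $\mu/2-\Lambda_S/8$, and $\mu>\Lambda_0/3>\Lambda_S/4$ by the Cauchy–Schwarz inequality. So in this range $E_\square>-\mu\ge e_C$.

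**Plaquettes with an empty site.** At most one vertical and one horizontal bond contribute, with hopping moduli at most $t$ and $\gamma$. Their hopping matrix has norm at most $\sqrt{t^2+\gamma^2}=\Lambda_0/2$. Thus
$$E_\square\ge\tfrac34\,e(\Lambda_0,0)+\tfrac12\min(v,0)>-\mu+\min(v,0)\ge\min(e_S,e_C).$$
The strict inequality is immediate for $\mu\ge\Lambda_0$. For $\Lambda_0/3<\mu<\Lambda_0$ it follows from $3(\mu+\Lambda_0)^2<16\mu\Lambda_0$.

Every plaquette therefore has energy at least $\min(e_S,e_C)$. The function $e_S(v)$ is continuous, strictly increasing and tends to $-\infty$ as $v\to-\infty$. By Eq. (D1) it crosses $e_C$ exactly once, at some $v_G<\Lambda_S$.

**Attainment.** The stripe state of density $n_S$ with
$$\phi_{p,q}=\sqrt{n_S(1-n_S)}\,(-i\sigma_y)^p|\!\uparrow\rangle$$
has energy $e_S$. Conversely, equality on every stripe bond forces $\phi_{i+\hat y}=\phi_i$ and $\phi_{i+\hat x}=-i\sigma_y\phi_i$. The momenta are then $(\pm\pi/2,0)$.

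For the checkerboard, $h|_{J=0}$ has minimum $-\Lambda_C$, attained only at $(\pm\pi/2,\pm\pi/2)$. The minimizing spinors have components of equal modulus. This operator flips both spin and sublattice, so it commutes with projection onto a checkerboard spin pattern.

Projecting a minimizing plane wave thus gives an eigenvector of uniform modulus, which attains $e_C$. Conversely, a minimizing checkerboard condensate must lie in this lowest eigenspace. This proves (a) and (b).

**Finite interactions.** Four-site product states form a compact set, on which $E_\square$ is continuous and nondecreasing in $U$, $U_{\uparrow\downarrow}$ and $V$. As these diverge, every sequence of states of bounded energy has a subsequence converging to a constrained state. Hence $\min E_\square\to\min(e_S,e_C)$.

By the same argument, plaquettes outside a fixed neighbourhood of the limiting minimizers eventually cost a fixed positive amount more. The trial states above have energy exactly $\min(e_S,e_C)$ at all interaction strengths. The energy per site therefore converges, and the fraction of such plaquettes tends to zero, uniformly in $L$. ∎

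## References

1. V. Galitski and I. B. Spielman, Nature **494**, 49 (2013).
2. S. Baier *et al.*, Science **352**, 201 (2016).
3. C. Zhang, A. Safavi-Naini, A. M. Rey and B. Capogrosso-Sansone, New J. Phys. **17**, 123014 (2015).
4. S. Bandyopadhyay *et al.*, Phys. Rev. A **100**, 053623 (2019).
5. H. Sable *et al.*, arXiv:2106.01725.
6. R. Bai and L. Santos, arXiv:2607.13980.
7. T. Graß, K. Saha, K. Sengupta and M. Lewenstein, Phys. Rev. A **84**, 053632 (2011).
8. M. Yan *et al.*, Phys. Rev. A **96**, 053619 (2017).
9. Z. Cai, X. Zhou and C. Wu, Phys. Rev. A **85**, 061605 (2012); W. S. Cole, S. Zhang, A. Paramekanti and N. Trivedi, Phys. Rev. Lett. **109**, 085302 (2012).
10. D.-D. Pu, J.-G. Wang, Y.-F. Song and X.-D. Bai, New J. Phys. **26**, 043003 (2024).
11. S. Farhat, M. Lemm, D. Périce and S. Petrat, arXiv:2612.31448.
12. N. Kaloya and K. Suthar, arXiv:2604.25694.
13. N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).
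14. R. Kotecký and D. Ueltschi, Commun. Math. Phys. **206**, 289 (1999).
15. C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).
16. C. Borgs and J. Z. Imbrie, Commun. Math. Phys. **123**, 305 (1989).
17. M. Iskin and J. K. Freericks, arXiv:0905.1027.
18. M. E. Fisher and W. Selke, Phys. Rev. Lett. **44**, 1502 (1980).
19. A. B. Harris, C. Micheletti and J. M. Yeomans, Phys. Rev. Lett. **74**, 3045 (1995).
20. S. Teitel and C. Jayaprakash, Phys. Rev. B **27**, 598 (1983).
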